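\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}

\title{A Short Proof of Optimal Mixing in the Tree Uniqueness Region\\
for the Hard-Core Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Glauber dynamics for the hard-core model with fugacity $\lambda$
on an $n$-vertex graph of maximum degree $\Delta$. Efthymiou, Hayes,
\v{S}tefankovi\v{c}, Vigoda and Yin (2016) proved that it mixes in
$O_\delta(n\log n)$ steps when $\lambda<(1-\delta)\lambda_c(\Delta)$, the degree
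is at least a constant $\Delta_0(\delta)$, and the girth is at least $7$. Here
$\lambda_c(\Delta)$ is the tree uniqueness threshold. Later proofs removed the
degree and girth assumptions by using spectral and entropic independence to reduce
to a separate theorem at small fugacity.

We give a short, self-contained proof of the 2016 theorem, with explicit constants
and no girth assumption. The key is a subadditivity inequality for entropy in
which the weight of a vertex depends on its degree. We prove it by showing that
the maximizer of the dual problem is the fixed point of a contraction. With these
weights, a single induction on the number of vertices gives approximate
tensorization of entropy, and optimal mixing follows.
\end{abstract}

\section{Introduction}

\subsection*{Background}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$, and let
$\lambda>0$. The hard-core model is the distribution
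$\mu(\sigma)=\lambda^{|\sigma|}/Z$ on independent sets $\sigma$ of $G$, where the
partition function $Z$ normalizes the weights. The complexity of sampling from
$\mu$ changes at
\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}\sim\frac{\eee}{\Delta},
\]
the uniqueness threshold of the infinite $\Delta$-regular tree. Below it,
Weitz~\cite{Weitz} approximates $Z$ in polynomial time for each fixed $\Delta$.
Above it, no such algorithm exists unless $\mathsf{NP}=\mathsf{RP}$
\cite{Sly,SlySun}.

Efthymiou, Hayes, \v{S}tefankovi\v{c}, Vigoda and Yin~\cite{EHSVY} showed that the
Glauber dynamics mixes in $O(n\log n)$ steps for
$\lambda<(1-\delta)\lambda_c(\Delta)$ on graphs of large degree and girth at
least $7$. They construct a path coupling metric from the fixed point of belief
propagation (BP), and then prove, by a long local uniformity argument, that the
chain stays near that fixed point.

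Spectral independence~\cite{ALO,CLV20} later gave polynomial mixing on all graphs,
and $O(n\log n)$ mixing with a constant depending on $\Delta$~\cite{CLV21}. Chen
and Eldan~\cite{CE} and Chen, Feng, Yin and Zhang~\cite{CFYZ22} removed that
dependence for all $\Delta\geq3$, building on the field dynamics~\cite{CFYZ21} and
entropic independence~\cite{AJKPV1,AJKPV2}. Theirs are the simplest proofs we know
of the full theorem of~\cite{EHSVY}. Both establish spectral independence under
external fields and upgrade it to an entropy inequality by means of marginal
bounds. Both then use a localization process, or a limit of block dynamics on a
lifted model, to pass to a much smaller fugacity, where another theorem is
invoked (in~\cite{CFYZ22}, the curvature bound of~\cite{EHMT}). Recent arguments
based on Bochner's identity~\cite{GJMPPS,ChenLiu} are more direct, but they bound
the spectral gap, which by itself does not give $O(n\log n)$ mixing.

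\subsection*{Main Results}

One step of the Glauber dynamics $(X_t)$ picks a uniformly random vertex $v$ and
tosses a coin that shows heads with probability $\lambda/(1+\lambda)$. If the coin
shows heads and no neighbor of $v$ lies in $X_t$, then $X_{t+1}=X_t\cup\{v\}$.
Otherwise $X_{t+1}=X_t\setminus\{v\}$. We write $\Tmix(\eps)$ for the least $t$
such that, from every initial state, the law of $X_t$ is within total variation
distance $\eps$ of $\mu$. All logarithms are natural.

\begin{theorem}\label{thm:main}
For all $0<\delta<1$, let $\Delta_0=384/\delta^2$ and $C=6\exp(384/\delta^2)$. For
all graphs $G$ of maximum degree $\Delta\geq\Delta_0$, all
$0<\lambda<(1-\delta)\lambda_c(\Delta)$ and all $0<\eps<1$,
\[
\Tmix(\eps)\leq Cn\log(n/\eps).
\]
\end{theorem}

Both $\Delta$ and $\lambda$ may depend on $n$. This is Theorem~1 of~\cite{EHSVY}
with the girth hypothesis deleted, so it also contains their Theorem~2 on random
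regular (bipartite) graphs. In view of~\cite{CE,CFYZ22}, what is new is the proof.
It uses nothing beyond one-variable calculus, convexity of entropy and Pinsker's
inequality.

\subsection*{Contributions}

A familiar way to bound the entropy of a function $f$ is to reveal one spin
$\sigma_v$ and apply induction to the remaining graph. This needs an inequality
of the form
\begin{equation}\label{eq:intro}
\sum_v\beta_v\,\Ent\big(\E[f\mid\sigma_v]\big)\leq\Ent(f).
\end{equation}
If all the weights equal a constant $\beta<1$, the induction loses a factor
$1+\Theta(1/m)$ when $m$ vertices remain, and hence a power of $n$ in total. The
earlier proofs stop the process early for this reason, and finish by other means.

We instead prove \eqref{eq:intro} with
\[
\beta_v=\frac{1}{1+\kappa\deg(v)},\qquad \kappa=O_\delta(1/\Delta).
\]
The loss at a vertex $u$ is now at most $\kappa\deg(u)$, that is, $\kappa$ per
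neighbor. Revealing a neighbor of $u$ lowers the degree of $u$ by one. So if the
induction hypothesis gives $u$ the coefficient $\theta^{-\deg(u)}$, with
$\theta=1-O_\delta(1/\Delta)$, then each neighbor repays its share of the loss.
The induction runs to the end, at the original fugacity, and all its coefficients
are $O_\delta(1)$.

The proof of \eqref{eq:intro} is also direct. Its dual form is a maximization over
external fields. The first-order conditions force the maximizing field to lie in
the uniqueness region, and there they form a contraction whose only fixed point
is the trivial field. Thus we need no spectral independence theorem, no auxiliary
process and no mixing result at small fugacity.

Several ingredients come from earlier work. The recurrence in
Section~\ref{sec:recurrence} is Weitz's~\cite{Weitz}. Lemma~\ref{lem:lipschitz} is
a large-degree version of the total influence bound of~\cite{CLV20}, and its
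square-root weight is the one used in~\cite{LLY,EHSVY}. With equal weights,
\eqref{eq:intro} is entropic independence~\cite{AJKPV1}, and its dual is the
product domination of~\cite{CFYZ22}. The duality itself is that of Carlen and
Cordero-Erausquin~\cite{CC}. Caputo, M\"unch and Salez~\cite{CMS} (see
also~\cite{CS}) proved entropy inequalities by applying a Lipschitz contraction to
an extremizer, under a curvature hypothesis. Induction by conditioning on one
coordinate appears in~\cite{CCL} and underlies~\cite{ALO,CLV21}. That local bounds
improve as a system is thinned is exploited in~\cite{CLV21,ALG,CCYZ}. To our
knowledge, the degree-weighted inequality (Theorem~\ref{thm:subadd}) and the
induction built on it (Theorem~\ref{thm:AT}) are new.

\subsection*{Outline of Paper}

Section~\ref{sec:recurrence} bounds how the probability that a vertex is unblocked
depends on the fugacities. Section~\ref{sec:subadd} uses this to prove
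\eqref{eq:intro}. Section~\ref{sec:AT} carries out the induction, and
Section~\ref{sec:mixing} deduces Theorem~\ref{thm:main}.

\section{Contraction of the Exact BP Recurrence}\label{sec:recurrence}

From now on $\delta$, $G$ and $\lambda$ are as in Theorem~\ref{thm:main}. Set
\[
\gamma=\frac{\delta}{4},\qquad
\Lambda=(1-\gamma)^2\,\frac{\eee}{\Delta},\qquad
\kappa=\frac{3}{\gamma\Delta}.
\]
Since $\Delta\geq24/\gamma^2$, we have
$\lambda_c(\Delta)\leq\eee\frac{\Delta-1}{(\Delta-2)^2}
\leq(1+\frac4\Delta)\frac{\eee}{\Delta}\leq(1+\gamma)\frac{\eee}{\Delta}$.
Also $(1-4\gamma)(1+\gamma)\leq(1-\gamma)^3\leq\eee^{-\gamma}(1-\gamma)^2$.
Therefore
\begin{equation}\label{eq:params}
\lambda\eee^{\gamma}\leq\Lambda\leq\gamma\kappa<1.
\end{equation}

Let $N(v)$ be the set of neighbors of $v$, and let $N[v]=N(v)\cup\{v\}$. For
$U\subseteq V$, let $d_U(v)=|N(v)\cap U|$ and let $\Omega_U$ be the family of
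independent subsets of $U$. For a vector $x$ of nonnegative fugacities, put
$Z_U(x)=\sum_{\sigma\in\Omega_U}\prod_{v\in\sigma}x_v$. A scalar argument stands
for the constant vector. For $v\in U$ define
\[
\omega_{U,v}(x)=\frac{Z_{U\setminus N[v]}(x)}{Z_{U\setminus\{v\}}(x)},\qquad
R_{U,v}(x)=x_v\,\omega_{U,v}(x),\qquad
p_{U,v}(x)=\frac{R_{U,v}(x)}{1+R_{U,v}(x)}.
\]
Note that $\omega_{U,v}$ lies in $(0,1]$ and does not depend on $x_v$. Splitting
on whether $v$ is occupied gives
\begin{equation}\label{eq:split}
Z_U=Z_{U\setminus\{v\}}\,(1+x_v\,\omega_{U,v}).
\end{equation}
So in the hard-core model on $U$, the vertex $v$ is occupied with probability
$p_{U,v}$, and $\omega_{U,v}$ is the probability that it is unblocked given that
it is unoccupied.

List the neighbors of $v$ in $U$ as $u_1,\dots,u_d$, and let
$U_i=U\setminus\{v,u_1,\dots,u_{i-1}\}$. Telescoping and using \eqref{eq:split},
we get an exact form of the BP recurrence:
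\begin{equation}\label{eq:rec}
\omega_{U,v}=\prod_{i=1}^d\frac{Z_{U_{i+1}}}{Z_{U_i}}
=\prod_{i=1}^d\frac1{1+R_{U_i,u_i}}
=\prod_{i=1}^d(1-p_{U_i,u_i}).
\end{equation}
In particular, $\omega_{U,v}(\lambda)\geq(1+\lambda)^{-d}\geq\eee^{-\lambda d}$.

\begin{lemma}\label{lem:lipschitz}
For all $U\subseteq V$, all $v\in U$ and all $x,y\in(0,\Lambda]^U$,
\[
\big|\log\omega_{U,v}(x)-\log\omega_{U,v}(y)\big|
\leq\kappa\,d_U(v)\,\max_{u\in U}|\log x_u-\log y_u|.
\]
\end{lemma}

\begin{proof}
Let $h$ be the maximum on the right. We evaluate all quantities at the fugacities
$x_u^{1-t}y_u^{t}$, for $t\in[0,1]$. These lie in $(0,\Lambda]$. For
$w\in W\subseteq U$, let $L_{W,w}=|\ddt\log R_{W,w}|$. Write $p_i$ and $L_i$ for
the values of $p$ and $L$ at the pairs $(W_i,u_i)$ in the recurrence
\eqref{eq:rec} for $(W,w)$. Since $\ddt\log(1+R)=p\,\ddt\log R$,
\begin{equation}\label{eq:deriv}
\big|\ddt\log\omega_{W,w}\big|\leq\sum_ip_iL_i,
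\qquad\text{and so}\qquad
L_{W,w}\leq h+\sum_ip_iL_i.
\end{equation}

We claim that $\sqrt{p_{W,w}}\,L_{W,w}\leq M:=h\sqrt{\Lambda}/\gamma$, and argue by
induction on $|W|$; in the base case the sums are empty. Let $s=\sum_ip_i$. Then
$p_{W,w}\leq R_{W,w}\leq\Lambda\eee^{-s}$ by \eqref{eq:rec}, and
$\sum_i\sqrt{p_i}\leq\sqrt{\Delta s}$ by Cauchy--Schwarz. Using
$s\eee^{-s}\leq1/\eee$, we obtain
\[
\sqrt{p_{W,w}}\,L_{W,w}
\leq h\sqrt\Lambda+M\sqrt{\Lambda\eee^{-s}}\sum_i\sqrt{p_i}
\leq\gamma M+M\sqrt{\Lambda\Delta/\eee}=M,
\]
which proves the claim.

It follows that $p_iL_i\leq\sqrt\Lambda\,M=h\Lambda/\gamma\leq\kappa h$ for every
$i$. Hence \eqref{eq:deriv} gives $|\ddt\log\omega_{U,v}|\leq\kappa\,d_U(v)\,h$,
and we integrate over $t$.
\end{proof}

\section{Degree-Weighted Subadditivity of Entropy}\label{sec:subadd}

In this section we prove \eqref{eq:intro} on every induced subgraph. For
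$U\subseteq V$, let $\mu_U$ be the hard-core distribution on $\Omega_U$ with
fugacity $\lambda$. Expectations are over $\sigma\sim\mu_U$. We write $\sigma_v$
for the indicator of $v\in\sigma$, and $\sigma_{-v}$ for $\sigma\setminus\{v\}$.
For $f:\Omega_U\to[0,\infty)$, let
\[
\Ent(f)=\E[f\log f]-\E[f]\log\E[f],
\]
with $0\log0=0$. For a function $Y$ of $\sigma$, let $\Ent(f\mid Y)\geq0$ be the
entropy of $f$ under the conditional law given $Y$, averaged over $Y$. The
definitions give the chain rule
\begin{equation}\label{eq:chain}
\Ent(f)=\Ent\big(\E[f\mid Y]\big)+\Ent(f\mid Y).
\end{equation}

\begin{theorem}\label{thm:subadd}
For all $U\subseteq V$ and all $f:\Omega_U\to[0,\infty)$,
\[
\sum_{v\in U}\beta_v\,\Ent\big(\E[f\mid\sigma_v]\big)\leq\Ent(f),
\qquad\text{where }\ \beta_v=\frac{1}{1+\kappa\,d_U(v)}.
\]
\end{theorem}

We derive the theorem from its dual form, which is proved in
Section~\ref{sec:maximizer}. Abbreviate $p_v=p_{U,v}(\lambda)$ and
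$\omega_v=\omega_{U,v}$.

\begin{lemma}\label{lem:dual}
For each $v\in U$, let $a_v>\kappa\,d_U(v)$ and $b_v=1/(1+a_v)$. Then for all
$z\in[0,\infty)^U$,
\[
F(z):=\log\frac{Z_U(\lambda z)}{Z_U(\lambda)}
-\sum_{v\in U}b_v\log\big(1-p_v+p_vz_v^{1+a_v}\big)\leq0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
By continuity and homogeneity we may assume $f>0$ and $\E[f]=1$. Take $a_v,b_v$ as
in Lemma~\ref{lem:dual}, and for $j\in\{0,1\}$ let $g_v(j)=\E[f\mid\sigma_v=j]$.
Put
\[
g(\sigma)=\prod_{v\in U}g_v(\sigma_v)^{b_v},\qquad
z_v=\big(g_v(1)/g_v(0)\big)^{b_v}.
\]
Since $(1-p_v)g_v(0)+p_vg_v(1)=1$, we have $1-p_v+p_vz_v^{1+a_v}=1/g_v(0)$. Hence
$\log\E[g]=F(z)\leq0$. Using $\log r\leq r-1$,
\[
\sum_{v\in U}b_v\,\Ent\big(\E[f\mid\sigma_v]\big)-\Ent(f)
=\E\big[f\log(g/f)\big]\leq\E[g]-\E[f]\leq0.
\]
Now let each $a_v$ decrease to $\kappa\,d_U(v)$.
\end{proof}

\subsection{The maximizer is a fixed point -- Proof of Lemma~\ref{lem:dual}}
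\label{sec:maximizer}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix all coordinates of $z$ except $z_v$. This fixes $\omega_v(\lambda z)$. By
\eqref{eq:split} and the definition of $p_v$, up to an additive constant $F$ equals
\[
\log\big(1+\lambda\,\omega_v(\lambda z)\,z_v\big)
-b_v\log\big(1+\lambda\,\omega_v(\lambda)\,z_v^{1+a_v}\big).
\]
The derivative of this expression in $z_v$ has the sign of
$\omega_v(\lambda z)-\omega_v(\lambda)z_v^{a_v}$. So the unique best value of $z_v$
is given by
\begin{equation}\label{eq:fix}
z_v^{a_v}=\frac{\omega_v(\lambda z)}{\omega_v(\lambda)}.
\end{equation}
The right side is positive and at most $\eee^{\lambda d_U(v)}$. By
\eqref{eq:params}, this best value satisfies
$0<z_v\leq\eee^{\lambda/\kappa}\leq\eee^\gamma$, whatever the other coordinates are.

Optimizing each coordinate once therefore moves any point into the compact box
$[0,\eee^\gamma]^U$ without decreasing $F$. Consequently the continuous function
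$F$ has a global maximizer $z$, and this $z$ satisfies \eqref{eq:fix} for every
$v$. In particular $\lambda z\in(0,\Lambda]^U$, again by \eqref{eq:params}.

Choose $v$ for which $|\log z_v|$ is largest. Then \eqref{eq:fix} and
Lemma~\ref{lem:lipschitz} give
\[
a_v\,|\log z_v|\leq\kappa\,d_U(v)\,|\log z_v|.
\]
As $a_v>\kappa\,d_U(v)$, this forces $\log z_v=0$. So $z$ is the all-ones vector,
where $F$ vanishes.
\end{proof}

\section{Approximate Tensorization of Entropy}\label{sec:AT}

We now bound $\Ent(f)$ by a sum of single-site entropies. Set
\[
\theta=1-\frac{4\kappa}{\gamma}=1-\frac{12}{\gamma^2\Delta}\in[\tfrac12,1).
\]
The weights in Theorem~\ref{thm:subadd} satisfy
$\beta_v\geq1/(1+3/\gamma)\geq\gamma/4$, so that
\begin{equation}\label{eq:repay}
(1-\theta)\,\beta_v\geq\kappa.
\end{equation}

\begin{theorem}\label{thm:AT}
For all $U\subseteq V$ and all $f:\Omega_U\to[0,\infty)$,
\[
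\Ent(f)\leq\sum_{u\in U}\theta^{-d_U(u)}\,\Ent(f\mid\sigma_{-u}).
\]
\end{theorem}

\begin{proof}
We use induction on $|U|$. For $|U|\leq1$ the two sides are equal, so let
$|U|\geq2$. Write $A_u=\theta^{-d_U(u)}\,\Ent(f\mid\sigma_{-u})$, and let
$\theta_{uv}$ be $\theta$ if $u$ and $v$ are adjacent and $1$ otherwise.

Fix $v\in U$. Given $\sigma_v$, the set $\sigma_{-v}$ has law $\mu_W$, where
$W=U\setminus\{v\}$ if $\sigma_v=0$ and $W=U\setminus N[v]$ if $\sigma_v=1$. In both
cases $v\notin W$, so every $u\in W$ has
$\theta^{-d_W(u)}\leq\theta_{uv}\,\theta^{-d_U(u)}$. Apply the induction hypothesis
in each case; the vertices outside $W$ are frozen and have zero single-site
entropy. Now average over $\sigma_v$. Since $\sigma_{-u}$ determines $\sigma_v$ for
$u\neq v$, the single-site entropies at $u$ average to $\Ent(f\mid\sigma_{-u})$.
Thus
\begin{equation}\label{eq:IH}
\Ent(f\mid\sigma_v)\leq\sum_{u\neq v}\theta_{uv}A_u.
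\end{equation}

Let $B=\sum_{v\in U}\beta_v$. By Theorem~\ref{thm:subadd}, the chain rule
\eqref{eq:chain}, and \eqref{eq:IH},
\begin{equation}\label{eq:sum}
(B-1)\,\Ent(f)\leq\sum_{v\in U}\beta_v\,\Ent(f\mid\sigma_v)
\leq\sum_{u\in U}A_u\sum_{v\neq u}\beta_v\theta_{uv}.
\end{equation}
For each $u$, using \eqref{eq:repay} and then $\beta_u\geq1-\kappa\,d_U(u)$,
\[
0<\sum_{v\neq u}\beta_v\theta_{uv}
=B-\beta_u-\sum_{v\in N(u)\cap U}(1-\theta)\beta_v
\leq B-\beta_u-\kappa\,d_U(u)\leq B-1.
\]
So $B-1>0$, and dividing \eqref{eq:sum} by $B-1$ gives $\Ent(f)\leq\sum_uA_u$.
\end{proof}

\section{Rapid Mixing: Proof of Theorem~\ref{thm:main}}\label{sec:mixing}

It remains to turn Theorem~\ref{thm:AT} into a mixing bound, which is routine. A
short burn-in makes the bound uniform over arbitrarily small $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U=V$. Since $1-r\geq\eee^{-2r}$ for $r\in[0,\frac12]$, every coefficient in
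Theorem~\ref{thm:AT} is at most $\theta^{-\Delta}\leq K:=\exp(24/\gamma^2)$.

An update at $v$ resamples $\sigma_v$ from $\mu$ conditioned on $\sigma_{-v}$. So if
a distribution has density $f$ with respect to $\mu$, then after one step it has
density $Pf=\frac1n\sum_v\E[f\mid\sigma_{-v}]$. By convexity of $\Ent$, the chain
rule \eqref{eq:chain}, and Theorem~\ref{thm:AT},
\begin{equation}\label{eq:decay}
\Ent(Pf)\leq\Ent(f)-\frac1n\sum_{v\in V}\Ent(f\mid\sigma_{-v})
\leq\Big(1-\frac1{Kn}\Big)\Ent(f).
\end{equation}

Fix any $X_0$ and let $T_1=\lceil n\log(2n/\eps)\rceil$. Let $\mathcal A$ be the
event that every vertex is picked during the first $T_1$ steps. It fails with
probability at most $n\eee^{-T_1/n}\leq\eps/2$. For $X_{T_1}=\sigma$ to occur on
$\mathcal A$, the coin must show heads at the last update of each vertex of
$\sigma$. The coins are independent of the vertices picked, so
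\[
\Pr[X_{T_1}=\sigma\mid\mathcal A]\leq\lambda^{|\sigma|}=Z\mu(\sigma).
\]
Hence the density $f$ of this conditional law satisfies
$f\leq Z\leq(1+\lambda)^n\leq\eee^n$, and so $\Ent(f)\leq n$.

Run $T_2=\lceil Kn\log(2n/\eps^2)\rceil$ further steps. By \eqref{eq:decay},
$\Ent(P^{T_2}f)\leq\eps^2/2$. Pinsker's inequality states that a distribution with
density $g$ is within total variation distance $\sqrt{\Ent(g)/2}$ of $\mu$. So the
law of $X_{T_1+T_2}$ given $\mathcal A$ is within $\eps/2$ of $\mu$, and its
unconditional law is within $\eps$. Finally, $n\geq2$ gives
$2n/\eps^2\leq(n/\eps)^2$ and $n\log(n/\eps)\geq1$. Therefore
\[
\Tmix(\eps)\leq T_1+T_2\leq(2K+4)\,n\log(n/\eps)\leq6K\,n\log(n/\eps),
\]
and $6K=C$.
\end{proof}

\section{Conclusions}

The threshold $\eee/\Delta$ enters the proof in one place, the inequality
$s\eee^{-s}\leq1/\eee$ in Lemma~\ref{lem:lipschitz}. The rest of the argument
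rests on the fact that the bound in that lemma is proportional to the degree of
the vertex. It would be interesting to apply the same induction to other spin
systems whose total influences scale in this way.

The short proof has two costs relative to~\cite{CE,CFYZ22}. Like~\cite{EHSVY}, it
needs $\Delta\geq\Delta_0(\delta)$, both to replace $\lambda_c(\Delta)$ by
$\eee/\Delta$ and to keep $\theta$ away from zero. Its constant is also
$\exp(O(1/\delta^2))$, compared with $\exp(O(1/\delta))$ in~\cite{CFYZ22}. We do
not know whether a different choice of weights removes these limitations.

\end{document}
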